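# Optimal estimation of generators and conditional extreme risk measures for elliptical copulas with unknown margins

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a random vector with an elliptical copula whose margins, correlation matrix and generator are all unknown. Assuming that one correlation is nonzero and that the generator is positive and locally Lipschitz, we prove that the latent elliptical vector can be recovered from ranks at the parametric rate. The generator can then be estimated at the univariate minimax rate. Under a tail condition covering both heavy and light tails, we estimate conditional tail probabilities at a rate free of the curse of dimensionality. With at least two covariates, the asymptotic variance at a fixed level equals the efficiency bound of the model in which the latent vector is observed. At extreme levels, the relative error is optimal up to logarithmic factors. Estimators of extreme conditional quantiles, $L_p$-quantiles and Haezendonck-Goovaerts risk measures follow.

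*Keywords: Elliptical copula; Extreme quantiles; Minimax rates; Ranks; Semiparametric efficiency; Wicksell's problem.*

## 1. Introduction

Banks and insurers often need an extreme quantile of a loss $Y$, given that covariates $X\in\mathbb R^N$ have been observed at $x$. With bandwidth $h$ and level $\alpha$, local smoothing (Daouia et al., 2011) relies on about $nh^N(1-\alpha)$ observations, and deteriorates quickly with $N$. Elliptical models avoid this difficulty (Abdous et al., 2008; Maume-Deschamps et al., 2017). In such a model, Usseglio-Carleve (2018) constructed asymptotically normal estimators of extreme conditional quantiles and related risk measures. There, the vector is a Gaussian scale mixture with known location and scatter and a second order regularly varying tail. In particular, all components have the same symmetric distribution up to location and scale.

The usual way to free the margins is to keep only the copula. This gives the meta-elliptical, or transelliptical, model of Fang et al. (2002). Estimation of its correlation matrix is well understood (Wegkamp and Zhao, 2016; Han and Liu, 2017), as is that of its tail copula under regular variation (Klüppelberg et al., 2008). Conditional quantiles, however, depend on the whole generator. Genest et al. (2007) pointed out the lack of a rigorous method for estimating it. Derumigny and Fermanian (2022) gave sufficient conditions for identifiability and proposed several estimators, but to our knowledge no rate of convergence is known. The difficulty is circular: methods for elliptical data (Liebscher, 2005) require the latent vector, and the map from ranks to the latent vector depends on the generator.

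We show that this circularity costs nothing in the rates. Our results are the following.

- The latent quantile function is a Lipschitz function of the copula (Corollary 3.2). The latent vector and its radial distribution are estimable at rate $n^{-1/2}$, and a $\beta$-smooth generator at rate $n^{-\beta/(2\beta+1)}$ (Theorems 3.3 and 3.4).
- For $N\ge2$, $\mathbb P(Y>y\mid X=x)$ is estimable at rate $\sqrt{\ln n/n}$. Neither the rate nor the constant could be improved by observing the latent vector (Theorem 4.1 and Proposition 4.2).
- The same estimator has nearly optimal relative error far into the tail. The margins need only be continuous, so $Y$ may belong to any maximum domain of attraction, or to none.

The main tool is a stability version of Jensen's functional equation, obtained from the conditional symmetry of elliptical pairs. We use a lemma of Whitney (1957), the idea of Horowitz (1996) that averaging over a covariate yields root-$n$ estimates of an unknown transformation, and sample splitting as in Schick (1986). The rate $\sqrt{\ln n/n}$ has the same origin as in Wicksell's problem (Groeneboom and Jongbloed, 1995; Golubev and Levit, 1998).

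Section 2 introduces the model. Section 3 deals with the latent vector and the generator, Section 4 with conditional tails and quantiles, and Section 5 with other risk measures. Proofs are in the Appendix.

## 2. Preliminaries

Let $d=N+1\ge2$ be fixed. An *elliptical vector* will mean $Z=R\,\Sigma^{1/2}U$, where $\Sigma$ is a positive definite correlation matrix, $U$ is uniform on the unit sphere, and $R>0$ is independent of $U$. With $\|z\|=\|z\|_\Sigma=(z^\top\Sigma^{-1}z)^{1/2}$, we have $R=\|Z\|$ and $|z_j|\le\|z\|$. We write $G$ for the c.d.f. of $R$, and $\bar G=1-G$.

The components of $Z$ share a continuous c.d.f. $F$, with quantile function $Q$. Rescaling $R$ does not change the copula, and we call $Z$ *normalized* if $Q(3/4)=1$. A pair of components with correlation $\rho$ can be written
$$\big(R_2\cos\Theta,\;R_2\cos(\Theta-\arccos\rho)\big),\tag{2.1}$$
where $R_2\le R$ and $\Theta$ is a uniform angle independent of $R_2$. Both components are positive with probability $1/4+\arcsin(\rho)/2\pi$.

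We observe independent copies $V_1,\dots,V_n$ of a vector $V=(X,Y)$ with continuous margins $F_1,\dots,F_d$ and an elliptical copula $C$. Put $\zeta_j=Q\circ F_j$ and let $\zeta$ act componentwise. The *latent vector* $Z=\zeta(V)$ is elliptical, and we take it normalized.

**Assumption 1 (Regularity).** $\Sigma\ne I_d$, and $Z$ has a density $|\Sigma|^{-1/2}g(\|z\|)$, where the generator $g$ is positive and locally Lipschitz on $(0,\infty)$.

Thus $R$ has density $s_dr^{d-1}g(r)$, where $s_d$ is the area of the unit sphere. For results on tails we add a second assumption.

**Assumption 2 (Tails).** There exist $\kappa,K_0>0$ such that one of the following holds for almost every large $r$:

- $(H)$: $\;d+\kappa\le -rg'(r)/g(r)\le K_0$;
- $(L)$: $\;d+\kappa\le -rg'(r)/g(r)\le K_0|\ln g(r)|$.

By the monotone density theorem, $(H)$ holds for every Gaussian scale mixture with a regularly varying tail. It therefore covers the generators of Usseglio-Carleve (2018), without any second order condition. Condition $(L)$ covers the Gaussian, Laplace, logistic and Kotz generators. We set $\Lambda(t)=1$ under $(H)$, and $\Lambda(t)=\ln(e/\bar G(t))$ under $(L)$.

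**Lemma 2.1 (Properties of the generator).** *Under Assumption 1, the generator $g_k$ of a $k$-dimensional subvector is positive and locally Lipschitz on $(0,\infty)$. Under both assumptions, there are $t_0,K$ such that, for $t\ge t_0$:*

1. *$\bar G(2t)\le2^{-\kappa}\bar G(t)$;*
2. *the logarithmic derivatives of $\bar G$ and $g_2$ are bounded in absolute value by $K\Lambda(t)/t$ on $[t/2,2t]$;*
3. *$t^2g_2(t)\ge\bar G(t)/(K\Lambda(t)^d)$.*

Errors at radius $t$ will be measured by
$$e_n(t)=\frac{\ln^{\nu}(e/\bar G(t))}{\sqrt{n\bar G(t)}}.$$
Here $\nu=1/2$ under $(H)$. Under $(L)$, $\nu\ge1$ is a sufficiently large constant depending only on $d$.

The letter $K$ denotes constants that may change from line to line. A statement involving $K$ holds *with high probability* if, for each $\varepsilon>0$, $K$ can be chosen so that it holds with probability at least $1-\varepsilon$ for all large $n$. Rectangles and boxes are products of intervals, possibly unbounded.

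## 3. Latent vector and generator estimation

### 3.1. A rigidity inequality

The first result says that increasing marginal transformations which nearly preserve ellipticity are nearly linear. Nothing is assumed about the second radial distribution or about the smoothness of the transformations.

**Theorem 3.1 (Local rigidity).** *There is an absolute constant $k$, and for each $L\ge2$ a constant $K$, with the following property. Let $0<\delta\le1$, $\lambda>0$ and $1/L\le|\rho|\le1-1/L$. Let $Z$ be a bivariate elliptical vector with correlation $\rho$. Suppose that on $\{1\le\|z\|\le1+10\delta\}$ it has a density $\lambda p(\|z\|)$, where $1/L\le p\le L$ and $p$ is $(L/\delta)$-Lipschitz.*

*Let $Z'$ be a random vector, and let $T_1,T_2:\mathbb R\to\mathbb R$ be strictly increasing maps such that $T(Z')=(T_1(Z_1'),T_2(Z_2'))$ is elliptical with correlation $\rho$. Suppose that, for some $0<\epsilon\le\delta^k/K$,*
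$$|\mathbb P(Z\in B)-\mathbb P(Z'\in B)|\le\lambda\epsilon\tag{3.1}$$
*for every rectangle $B$ disjoint from $\{\|z\|<1\}$. Then there is $c>0$ such that*
$$\max_{j=1,2}\ \sup_{|z|\le1}|T_j(z)/c-z|\le K\delta^{-k}\epsilon .$$

The linear dependence on $\epsilon$ will give the parametric rate. Since (3.1) ignores the center of the distribution, the theorem also applies in the tail.

**Corollary 3.2 (Lipschitz inversion).** *Under Assumption 1, for each compact $J\subset(0,1)$ there is $K$ with the following property. If a normalized elliptical vector has quantile function $\tilde Q$ and copula $\tilde C$, and $\|\tilde C-C\|_\infty\le1/K$, then*
$$\sup_J|\tilde Q-Q|\le K\|\tilde C-C\|_\infty .$$

### 3.2. Estimation of $\zeta$

Let $\omega_n(p)=\sqrt{p\ln(e/p)/n}+\ln n/n$ for $0\le p\le1$.

**Definition 3.1 (Estimator of $\zeta$).** Consider all normalized elliptical laws $\tilde P$, and all points $\tilde Z_1,\dots,\tilde Z_n\in\mathbb R^d$ having the same componentwise ranks as $V_1,\dots,V_n$. Let $\tilde P_n$ be the empirical measure of these points. Choose the law and the points so that
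$$\sup_{B\text{ box}}\frac{|\tilde P_n(B)-\tilde P(B)|}{\omega_n(\tilde P_n(B))}\tag{3.2}$$
is within $1$ of its infimum. Let $\hat\Sigma$, $\tilde F$ and $\tilde Q$ be the correlation matrix, marginal c.d.f. and quantile function of the chosen law, and set
$$\hat\zeta_j(v)=\tilde Q\left(\frac{1/2+\#\{i:V_{ij}\le v\}}{n+1}\right).$$

Ranks take finitely many values, so any selection rule is measurable. The error of the estimator up to level $t$ is
$$\mathcal E_n(t)=\sup_{|z|\le t}|\tilde Q(F(z))-z|+\max_j\sup_{v:\,|\zeta_j(v)|\le t}|\hat\zeta_j(v)-\zeta_j(v)|.$$

**Theorem 3.3 (Recovery of the latent vector).**

1. *Under Assumption 1, $\hat\Sigma-\Sigma=O_{\mathbb P}(n^{-1/2})$, and $\mathcal E_n(t)=O_{\mathbb P}(n^{-1/2})$ for every fixed $t$.*
2. *Under Assumptions 1 and 2, with high probability, $\mathcal E_n(t)\le Kt\,e_n(t)$ simultaneously for all $t\ge1$ such that $e_n(t)\le1/K$.*

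### 3.3. Estimation of $G$ and $g$

From now on $n$ is even. We compute $\hat\zeta$ and $\hat\Sigma$ from the first half of the sample. On the second half we form $\hat R_i=\|\hat\zeta(V_i)\|_{\hat\Sigma}$, and $\mathbb E_n$ denotes the average over that half. Given a kernel $\mathcal K$ and a bandwidth $h$, put
$$\hat G(r)=\mathbb E_n\mathbf 1\{\hat R\le r\},\qquad \hat g(r)=\frac{1}{s_dr^{d-1}h}\,\mathbb E_n\,\mathcal K\Big(\frac{\hat R-r}{h}\Big).$$

**Theorem 3.4 (Rates for the radial law and the generator).** *Under Assumption 1, $\sup_J|\hat G-G|=O_{\mathbb P}(n^{-1/2})$ for every compact $J\subset(0,\infty)$. Suppose also that $g$ is $\beta$-Hölder near $r>0$, with $\beta\ge1$. If $\mathcal K$ is a compactly supported $C^2$ kernel of order $\lfloor\beta\rfloor$ and $h=n^{-1/(2\beta+1)}$, then*
$$\hat g(r)-g(r)=O_{\mathbb P}\big(n^{-\beta/(2\beta+1)}\big).$$

This is the minimax rate for a univariate density (Tsybakov, 2009), that is, the rate available when the radii are observed.

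## 4. Extreme conditional quantiles estimation

### 4.1. Tail probabilities

Fix $x$ with $0<F_j(x_j)<1$ for all $j$, and let $z_x=(\zeta_j(x_j))_{j\le N}$. Define
$$m=\|z_x\|_{\Sigma_X},\qquad u(y)=\frac{\zeta_d(y)-\Sigma_{XY}^\top\Sigma_X^{-1}z_x}{(1-\Sigma_{XY}^\top\Sigma_X^{-1}\Sigma_{XY})^{1/2}},\qquad r(y)=\sqrt{m^2+u(y)^2}=\|\zeta(x,y)\|.$$
We assume $m>0$, which only excludes the componentwise median of $X$.

Given $X=x$, the density of $u(Y)$ is proportional to $g(\sqrt{m^2+u^2})$. Let $S(y)=\mathbb P(Y>y\mid X=x)$. For $u(y)\ge0$, a change of variable gives
$$S(y)=\frac{A(r(y))}{2A(m)},\qquad A(r)=\mathbb E\big[w_m(R)\mathbf 1\{R>r\}\big],\qquad w_m(s)=\frac{s^{2-d}}{\sqrt{s^2-m^2}}.\tag{4.1}$$
Note that $A(m)=s_dg_N(m)/2$.

The singularity of $w_m$ has to be smoothed. Fix a smooth $\psi\ge0$ that vanishes on $(-\infty,0]$, equals $s^{-1/2}$ for $s\ge1$, and satisfies $\int_0^1\psi=2$. Put
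$$w_{m,h}(s)=s^{2-d}(s+m)^{-1/2}h^{-1/2}\,\psi\big((s-m)/h\big),\qquad h=n^{-1/3}.$$

**Definition 4.1 (Tail probability estimator).** Let $\hat m,\hat u,\hat r$ be obtained by substituting $\hat\zeta,\hat\Sigma$ for $\zeta,\Sigma$. Set
$$\hat S_1(y)=\min\left(1,\ \frac{\mathbb E_n[w_{\hat m}(\hat R)\mathbf 1\{\hat R>\hat r(y)\}]}{2\,\mathbb E_n[w_{\hat m,h}(\hat R)]}\right)$$
if $\hat u(y)$ and the denominator are positive, and $\hat S_1(y)=1$ otherwise. Define $\hat S_2$ by exchanging the two halves of the sample, and let $\hat S=(\hat S_1+\hat S_2)/2$.

Fix $y_0$ with $0<S(y_0)<1/2$. The lower tail is treated by changing the sign of $Y$.

**Theorem 4.1 (Uniform expansion and asymptotic normality).** *Let Assumptions 1 and 2 hold. There are random variables $\xi_n$ such that, with high probability,*
$$\left|\frac{\hat S(y)}{S(y)}-1-\xi_n\sqrt{\frac{\ln n}{n}}\right|\le K\,e_n(r(y))\tag{4.2}$$
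*simultaneously for all $y\ge y_0$ with $e_n(r(y))\le1/K$. If $N\ge2$, then*
$$\xi_n\ \xrightarrow{d}\ \mathcal N(0,v),\qquad v=\frac{2g(m)}{3s_d\,m^{N-1}g_N(m)^2}.$$
*If $N=1$, then $\xi_n=O_{\mathbb P}(\sqrt{\ln n})$. Moreover, uniformly in $y\ge y_0$,*
$$S(y)\asymp r(y)^{-N}\,\bar G(r(y)).\tag{4.3}$$

For fixed $y$, the right side of (4.2) is $O(n^{-1/2})$. Hence $\sqrt{n/\ln n}\,(\hat S(y)/S(y)-1)\to\mathcal N(0,v)$ when $N\ge2$.

In the tail, the effective sample size is $n\bar G(r(y))$. By (4.3), it is at least of order $nS(y)$. Up to logarithms, $\hat S$ is therefore as accurate as an empirical frequency computed from $n$ draws of the conditional distribution itself.

We now turn to optimality. Let $\mathcal G_\eta$ be the set of generators $ge^{\phi}$ with $|\phi(r)|+(1+r)|\phi'(r)|\le\eta$ almost everywhere. For small $\eta$ they satisfy both assumptions.

**Proposition 4.2 (Lower bounds).** *Let Assumptions 1 and 2 hold, and let $\eta>0$. Suppose that $\zeta$ and $\Sigma$ are known, so that the $Z_i$ are observed. Write $S_{\check g}$ for (4.1) under the generator $\check g$, and let $\check S$ range over all estimators.*

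1. *For fixed $y\ge y_0$ with $S(y)>0$,*
$$\liminf_n\ \inf_{\check S}\ \sup_{\check g\in\mathcal G_\eta}\ \frac n{\ln n}\,\mathbb E_{\check g}\big(\check S/S_{\check g}(y)-1\big)^2\ge v.$$
2. *If $y_n\ge y_0$, $r(y_n)\to\infty$ and $e_n(r(y_n))\to0$, then for some $c>0$,*
$$\liminf_n\ \inf_{\check S}\ \sup_{\check g\in\mathcal G_\eta}\ \mathbb P_{\check g}\Big(\big|\check S/S_{\check g}(y_n)-1\big|\ge c\,\big(n\bar G(r(y_n))\big)^{-1/2}\Big)>0 .$$

### 4.2. Quantiles

Let $q_\alpha=\inf\{y:S(y)\le1-\alpha\}$, and define $\hat q_\alpha$ in the same way from $\hat S$. For levels $\alpha_n<1$ with $\inf_n\alpha_n>1/2$, put
$$\tau_n=\sqrt{\ln n/n}+e_n(r(q_{\alpha_n})).$$
If $N=1$, the first term is replaced by $\ln n/\sqrt n$.

**Corollary 4.3 (Calibration of the quantile estimator).** *Under Assumptions 1 and 2, if $\tau_n\to0$, then*
$$\frac{S(\hat q_{\alpha_n})}{1-\alpha_n}=1+O_{\mathbb P}(\tau_n).$$
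*The condition $\tau_n\to0$ holds whenever $n(1-\alpha_n)/\ln^{2\nu}n\to\infty$. If $\bar G$ is regularly varying with index $-1/\gamma$, it also holds for $1-\alpha_n=n^{-a}$ with any $0<a<1+\gamma N$.*

The exponent $1+\gamma N$ is the extremal parameter of Usseglio-Carleve (2018). Levels far beyond $1-1/n$ are thus reached without extrapolating the distribution of $Y$.

## 5. Other extreme risk measures

Suppose that $S$ is regularly varying with index $-1/\gamma_*<0$. By (4.1), this is the case, with $\gamma_*=\gamma_Y/(1+\gamma N)$, when $R$ and $Y$ have positive tail indices $\gamma$ and $\gamma_Y$.

Let $q_{p,\alpha}$ be the conditional $L_p$-quantile, and $H_{p,\alpha}$ the conditional Haezendonck-Goovaerts risk measure with Young function $t^p$. With $B$ the beta function, the following limits hold as $\alpha\to1$.

- If $p>1$, $(p-1)\gamma_*<1$ and $\mathbb E[Y_-^{p-1}\mid X=x]<\infty$, then $q_{p,\alpha}/q_\alpha\to f_L(\gamma_*)$, where $f_L(\gamma)=[\gamma/B(p,\gamma^{-1}-p+1)]^{-\gamma}$ (Daouia et al., 2019).
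- If $p\ge1$ and $p\gamma_*<1$, then $H_{p,\alpha}/q_\alpha\to f_H(\gamma_*)$, where $f_H(\gamma)=\gamma^{-1}(\gamma^{-1}-p)^{p\gamma-1}p^{-\gamma(p-1)}B(\gamma^{-1}-p,p)^\gamma$ (Tang and Yang, 2012).

**Corollary 5.1 (Consistency of the risk measure estimators).** *Let Assumptions 1 and 2 hold, with $S$ as above, $\alpha_n\to1$ and $\tau_n\to0$. Put $\hat\gamma_*=\log_2(\hat q_{(1+\alpha_n)/2}/\hat q_{\alpha_n})$. Then, under the respective conditions above, the ratios*
$$\frac{\hat q_{\alpha_n}}{q_{\alpha_n}},\qquad\frac{f_L(\hat\gamma_*)\,\hat q_{\alpha_n}}{q_{p,\alpha_n}},\qquad\frac{f_H(\hat\gamma_*)\,\hat q_{\alpha_n}}{H_{p,\alpha_n}}$$
*tend to $1$ in probability.*

## 6. Conclusion

In an elliptical copula model, unknown margins do not slow the estimation of the radial law or of the generator. With at least two covariates, they do not even change the optimal variance for conditional probabilities.

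Several questions remain. Our proofs need one nonzero correlation, so $\Sigma=I_d$ is not covered. The dimension is fixed, and a logarithmic gap separates the upper and lower bounds in the far tail. Finally, the minimization in (3.2) is not convex, and we have given neither an efficient algorithm nor a numerical study.

## Appendix

### Proof of Lemma 2.1

For $j=d-k\ge1$ and $\phi(v)=v(v^2-1)^{j/2-1}$,
$$g_k(r)=s_j\int_r^\infty g(s)(s^2-r^2)^{j/2-1}s\,ds=s_jr^j\int_1^\infty g(rv)\phi(v)\,dv .$$
For $r$ in a compact set, split $g$ by a smooth cutoff placed beyond that set. The distant part is smooth in $r$ by the first formula. The near part is Lipschitz by the second. Positivity is clear.

Under Assumption 2, $r^{d+\kappa}g(r)$ is eventually nonincreasing. This gives item 1, and $\bar G(t)\le Kt^dg(t)$.

Under $(L)$, the function $M=-\ln g$ eventually satisfies $rM'\le K_0M$ and $M(r)\ge(d+\kappa)\ln r-K$. Therefore
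$$M(4t)\le KM(t)\le K(M(t)-d\ln t)\le K\Lambda(t).$$
In both cases, then, $|rg'/g|\le K\Lambda(t)$ on $[t/2,4t]$. It follows that $\bar G(r)\ge r^dg(r)/(K\Lambda(t))$ on $[t/2,2t]$, which is item 2 for $\bar G$.

If $d=2$, the proof is complete. Otherwise take $j=d-2$. Restricting the second integral to $v\le1+1/\Lambda$ gives item 3. For item 2, we must bound $\int rv|g'(rv)|\phi(v)\,dv$ by $K\Lambda\int g(rv)\phi(v)\,dv$. On $v\le2$ this follows from the bound on $rg'/g$. On $v>2$ we have $g'\le0$ and $\phi(v)\le Kv^{d-3}$. Integration by parts bounds this part by $Kg(2r)\le K\int_1^2g(rv)\phi(v)\,dv$. $\square$

### Proof of Theorem 3.1

In this proof, $O(y)$ denotes a quantity bounded in absolute value by $K\delta^{-k}y$, with $K=K(L)$ and $k$ absolute. By the hypothesis on $\epsilon$, each term $O(\sqrt\epsilon)$ below may be taken much smaller than $\delta^2$. Changing the sign of the second component if necessary, we assume $\rho>0$.

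For a point $(z,y)$ put $w=y-\rho z$, and let $W=Z_2-\rho Z_1$. The norm of the point is
$$r(z,w)=\big(z^2+w^2/(1-\rho^2)\big)^{1/2}.$$
The reflection $w\mapsto-w$ therefore preserves every elliptical law with correlation $\rho$.

We also use the coordinates $(a,b)=(\rho z+w,\rho z-w)$. On the ellipse $r=s$, each of $z,a,b$ ranges over $[-s,s]$. Choose $h=\delta/K$ so small that moving any of the pairs $(z,y)$, $(z,w)$, $(a,b)$ by at most $3h$ in each coordinate changes $r$ by less than $\delta/2$.

We need two elementary facts.

**(F1)** If the second differences of a bounded function on a compact interval are at most $\vartheta$ in absolute value, the function is within $\vartheta$ of its chord (Whitney, 1957). Indeed, subtract the chord and let $M$ be the sup norm of the result. Reflecting the nearer endpoint through an arbitrary point gives $2M\le M+\vartheta$.

**(F2)** Suppose a function is within $\vartheta$ of an affine function on each interval of half-length $h$ centered in $[-s,s]$, where $s\le11$. Then it is within $O(\vartheta)$ of any one of these affine functions on $[-s-h,s+h]$. Indeed, take a chain of $K/h$ intervals with overlaps of length at least $h$. Consecutive affine functions differ by at most $K\vartheta/h$ on the whole range.

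**Step 1: a bound of order $\sqrt\epsilon$.** Let $(a_0,b_0)$ satisfy $r=1+9\delta$, and let $A,B$ be the intervals of half-length $h$ centered at $a_0,b_0$. Put $\eta=(3L\epsilon/\rho)^{1/2}$. We claim that, for $a\in A$, $b\in B$ and $z=(a+b)/(2\rho)$,
$$2\rho T_1(z-\eta)\le T_2(a)+T_2(b)\le2\rho T_1(z+\eta).\tag{A.1}$$

By symmetry, assume $a\ge b$. Suppose that the right inequality fails, and let $I=(z,z+\eta)$. The reflection sends $T_1(I)\times[T_2(a),\infty)$ into $T_1(I)\times(-\infty,T_2(b))$. Since it preserves the law of $T(Z')$,
$$\mathbb P(Z'\in I\times[a,\infty))\le\mathbb P(Z'\in I\times(-\infty,b)).$$
For $Z$, the reflection gives
$$\mathbb P(Z\in I\times[a,\infty))-\mathbb P(Z\in I\times(-\infty,b))=\mathbb P\big(Z_1\in I,\ b\le Z_2\le b+2\rho(Z_1-z)\big).$$
The last event is a triangle of area $\rho\eta^2$ inside the annulus, so its probability is at least $3\lambda\epsilon$. Both rectangles avoid $\{r<1\}$, and this contradicts (3.1). The left inequality is obtained in the same way with $I=(z-\eta,z)$.

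Let $\mu(I)$ be the increment of $T_2$ over a closed interval $I$. By (A.1), on $A\times B$,
$$a+b+4\eta\le a'+b'\quad\Longrightarrow\quad T_2(a)+T_2(b)\le T_2(a')+T_2(b').$$
So $\mu(I)\le\mu(J)$ whenever $|J|\ge|I|+4\eta$, with one of the two intervals in $A$ and the other in $B$. Applying this twice, $\mu(I)\le\mu(I')$ for $I,I'\subset A$ with $|I'|\ge|I|+8\eta$.

Let $s_A=\mu(A)/|A|>0$. A subinterval of length at most $8\eta$ can be compared with each of $\lfloor|A|/(16\eta)\rfloor$ consecutive intervals of length $16\eta$. Its increment is therefore at most $32\eta s_A$. Consequently, the increments over any two subintervals of equal length differ by at most $32\eta s_A$. By (F1), $T_2$ is within $32\eta s_A$ of its chord on $A$.

If $A$ and $A'$ overlap in length at least $h$, this gives $h|s_A-s_{A'}|\le64\eta(s_A+s_{A'})$. Hence all the slopes $s_A$ lie within a factor $2$ of each other. By (F2), there is $c>0$ with
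$$T_2(a)=T_2(0)+ca+O(c\eta),\qquad|a|\le1+9\delta.$$
Then (A.1) gives $\rho T_1(z)=T_2(0)+c\rho z+O(c\eta)$ for $|z|\le1+8\delta$. In particular $\rho T_1(0)=T_2(0)+O(c\eta)$.

Exchanging the two components yields a slope comparable to $c$, and $\rho T_2(0)=T_1(0)+O(c\eta)$. Since $\rho\le1-1/L$, both $T_j(0)$ are $O(c\eta)$. We divide $T$ by $c$, which preserves the hypotheses, and put $D_j(z)=T_j(z)-z$. Then
$$|D_j|\le\theta\ \text{ on }[-1-8\delta,1+8\delta],\qquad\theta=O(\sqrt\epsilon).\tag{A.2}$$

**Step 2: averages of $D_j$ are of order $\epsilon$.** Call $\varphi$ *admissible* if both of the following hold:

- it has mean zero under every elliptical law with correlation $\rho$;
- it is a signed mixture, of total variation $O(1)$, of indicators of rectangles contained in $\{r\ge1+\delta/2\}$.

By (A.2), the preimage under $T$ of such a rectangle is a rectangle avoiding $\{r<1\}$. Since $\mathbb E\varphi(T(Z'))=0$, (3.1) gives
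$$\mathbb E\varphi(T(Z))=O(\lambda\epsilon)\quad\text{for admissible }\varphi.\tag{A.3}$$

Let $k_h$ be the symmetric triangular density on $[-h,h]$. Take $(z_0,w_0)$ with $1+4\delta\le r(z_0,w_0)\le1+6\delta$, and an interval $I\subset[z_0-h,z_0+h]$. Define
$$\Gamma(z,w)=\mathbf 1_I(z)\frac{k_h(w-w_0)+k_h(w+w_0)}{p(r(z,w))},\qquad\Phi(z,w)=\int_0^w\Gamma(z,w')\,dw',$$
and $\varphi(z,y)=\Phi(z,y-\rho z)$. The support of $\Gamma$ lies in $\{1+3\delta\le r\le1+7\delta\}$.

We check that $\varphi$ is admissible. It has mean zero because $\Phi$ is odd in $w$. Moreover,
$$\varphi(z,y)=\int\Gamma(z,a-\rho z)\big[\mathbf 1\{\rho z\le a<y\}-\mathbf 1\{y<a<\rho z\}\big]da,$$
where $a$ ranges over a bounded set. For fixed $a$, the function $z\mapsto\Gamma(z,a-\rho z)\mathbf 1\{\rho z\le a\}$ is nonnegative and has variation $O(1)$. Decomposing it into level sets writes it as a mixture, of mass $O(1)$, of indicators of intervals $I'$ on which it is positive. Each $I'\times(a,\infty)$ lies in $\{r\ge1+3\delta\}$, since $r$ increases with $|w|$. The second term is treated in the same way.

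By symmetry, $\mathbb E\Phi(T_1(Z_1),W)=0$. With $E=D_2(Z_2)-\rho D_1(Z_1)$, it follows that
$$\mathbb E\varphi(T(Z))=\mathbb E\int_0^E\Gamma(T_1(Z_1),W+w')\,dw'.$$
We compare the inner integral with $\Gamma(Z_1,W)E$.

If $Z\notin[-1-8\delta,1+8\delta]^2$, both vanish. This follows from (A.2) and monotonicity, because $|z|$ and $|\rho z+w|$ are at most $1+7\delta$ on the support of $\Gamma$.

Inside the square, $|E|\le2\theta$, and both terms vanish unless $Z$ is in the annulus. The function $\Gamma$ is $O(1)$-Lipschitz except for jumps at the endpoints of $I$. The difference is therefore $O(\theta^2)$, except when $Z_1$ is within $\theta$ of an endpoint. There it is $O(\theta)$, on an event of probability $O(\lambda\theta)$.

Since $\theta^2=O(\epsilon)$, (A.3) gives $\mathbb E[\Gamma(Z_1,W)E]=O(\lambda\epsilon)$. With $\bar D_j=k_h*D_j$, this reads
$$\int_I\big[\bar D_2(\rho z+w_0)+\bar D_2(\rho z-w_0)-2\rho D_1(z)\big]dz=O(\epsilon).\tag{A.4}$$

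Let $D_j^*$ be the moving average of $\bar D_j$ over intervals of half-length $\rho h$. Consider a square $A\times B$ as in Step 1, now centered on $r=1+5\delta$. Taking $I=[z_0-h,z_0+h]$ in (A.4) shows that, on this square, $D_2^*(a)+D_2^*(b)$ is a function of $a+b$ up to $O(\epsilon)$. Increments of $D_2^*$ over subintervals of $A$ and $B$ of equal length therefore agree up to $O(\epsilon)$. So its second differences on $A$ are $O(\epsilon)$. By (F1) and (F2), there are $s,\beta$ with
$$D_2^*(a)=sa+\beta+O(\epsilon),\qquad|a|\le1+5\delta+h.$$

Next average (A.4) in $w_0$, over an interval of half-length $\rho h$ centered at a point where $r=1+5\delta$. This replaces $\bar D_2$ by $D_2^*$. Summing over $O(1)$ short intervals, we obtain
$$\int_I\big(D_1(z)-sz-\beta/\rho\big)dz=O(\epsilon)\quad\text{for every interval }I\subset[-1-5\delta,1+5\delta].$$
In particular $D_1^*(z)=sz+\beta/\rho+O(\epsilon)$ on $[-1,1]$.

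The same statements hold with the components exchanged, for some $s',\beta'$. Comparing them gives $s'=s$, $\beta'=\beta/\rho$ and $\beta=\beta'/\rho$, each up to $O(\epsilon)$. Thus $\beta,\beta'=O(\epsilon)$. Also $s=O(\sqrt\epsilon)$ by (A.2). After dividing $T$ by $1+s$, (A.2) and (A.3) still hold, and
$$\int_ID_j=O(\epsilon)\quad\text{for every interval }I\subset[-1-5\delta,1+5\delta].\tag{A.5}$$

**Step 3: pointwise values.** Fix $|t|\le1$ and put $t'=T_1(t)$. Let $0\le\chi\le1$ be smooth, supported in $[1+\delta,1+4\delta]$, equal to $1$ on $[1+2\delta,1+3\delta]$, and with first two derivatives $O(1)$. For $z\in\mathbb R^2$ put
$$\varphi_1(z)=\chi(\|z\|),\qquad\varphi_2(z)=\frac{\chi(\|z\|)}{\pi}\arccos\frac{t'}{\|z\|},\qquad\varphi=\varphi_1\mathbf 1\{z_1>t'\}-\varphi_2 .$$
By (2.1), $\varphi$ has mean zero on each ellipse.

A partition of unity splits each $\varphi_i$ into $O(1)$ smooth pieces supported in squares of side $2h$. Each piece is a mixture of indicators of subrectangles of its square, weighted by its mixed derivative. Intersecting these rectangles with $\{z_1>t'\}$ gives rectangles again. Hence $\varphi$ is admissible.

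Since $T_1(Z_1)>t'$ exactly when $Z_1>t$, (A.3) gives
$$\mathbb E\big[\varphi_1(T(Z))\mathbf 1\{Z_1>t\}-\varphi_2(T(Z))\big]=O(\lambda\epsilon).$$
As in Step 2, only values of $Z$ in the annulus contribute. By Taylor's formula, replacing $T(Z)$ by $Z$ changes the left side by
$$\lambda\sum_{j}\int M_j(z)D_j(z)\,dz+O(\lambda\theta^2).$$
Here each $M_j$ is supported in $[-1-4\delta,1+4\delta]$ and is $O(1)$-Lipschitz, apart from one jump of $M_1$ at $t$. So $M_j$ has variation $O(1)$, and the change is $O(\lambda\epsilon)$ by (A.5).

Using (2.1) once more, we conclude that
$$\mathbb E\Big[\chi(\|Z\|)\Big(\arccos\frac t{\|Z\|}-\arccos\frac{t'}{\|Z\|}\Big)\Big]=O(\lambda\epsilon).$$
The derivative of $\arccos$ is at most $-1$. The left side thus has absolute value at least $\lambda\delta|t-t'|/K$, and $D_1(t)=O(\epsilon)$. The same argument applies to $D_2$. $\square$

### Proof of Corollary 3.2

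Choose a pair of components with correlation $\rho\ne0$, labeled $1,2$, and let $\tilde\rho$ be its correlation under $\tilde C$. The orthant formula gives $|\tilde\rho-\rho|\le K\|\tilde C-C\|_\infty$.

Let $Z^\circ$ be the pair (2.1) with $\tilde\rho$ in place of $\rho$. Given $R_2$, the second component lies in a given interval for $\Theta$ in at most two arcs, and changing the correlation rotates these arcs. Therefore, for any rectangle $B$ at distance at least $t'\ge0$ from the origin in both norms,
$$|\mathbb P(Z^\circ\in B)-\mathbb P((Z_1,Z_2)\in B)|\le K|\tilde\rho-\rho|\,\bar G(t').\tag{A.6}$$

Let $Z'$ have margins $F$ and the corresponding bivariate margin of $\tilde C$ as its copula, and put $T_1=T_2=\tilde Q\circ F$. Fix $t\ge1$ with $Q(J)\subset[-t,t]$. Apply Theorem 3.1 to $Z^\circ/t$, $Z'/t$ and $T_j(t\,\cdot)$, with $\delta=1$ and $\epsilon=K\|\tilde C-C\|_\infty$. (If this is zero, let $\epsilon\downarrow0$.) The normalization $T_1(1)=1$ forces $|c-1|\le K\epsilon$, and the result follows. $\square$

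### Proof of Theorem 3.3

**Empirical bounds.** Let $P$ be the law of $Z$, and $P_n$ the empirical law of the $Z_i$. Boxes form a Vapnik-Chervonenkis class. We use the following consequence of Proposition 2.1 of Giné and Guillou (2001) and Talagrand's inequality (Bousquet, 2002). For $1/n\le p\le1$ and $x>0$, with probability at least $1-e^{-x}$,
$$\sup_{P(B)\le p}|P_n(B)-P(B)|\le K\Big(\sqrt{p\,(\ln(e/p)+x)/n}+(\ln(e/p)+x)/n\Big).$$
Take $p=2^{-i}$ and $x=x_0+i$, and sum over $i$. With high probability,
$$|P_n(B)-P(B)|\le K\omega_n(P(B))\quad\text{for all boxes }B.\tag{A.7}$$

We work on this event. For every $\varepsilon>0$ we have $\omega_n(p)\le\varepsilon p+K_\varepsilon\ln n/n$. So each of $P(B)$ and $P_n(B)$ is at most twice the other plus $K\ln n/n$. As $\omega_n$ is increasing and concave, $\omega_n(P(B))\asymp\omega_n(P_n(B))$. The pair $(P,(Z_i))$ is a candidate in Definition 3.1, so the chosen value of (3.2) is at most $K$.

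Since the ranks agree, there are increasing homeomorphisms $T_j$ of $\mathbb R$ with $T_j(Z_{ij})=\tilde Z_{ij}$. Let $Z'=T^{-1}(\tilde Z)$, where $\tilde Z\sim\tilde P$ and the sample is regarded as fixed. Since $\tilde P_n(TB)=P_n(B)$,
$$|\mathbb P(Z'\in B)-P(B)|\le K\omega_n(P(B))\quad\text{for all boxes }B.\tag{A.8}$$
Half-spaces give $F(T_j^{-1}(0))=1/2+O(n^{-1/2})$. The orthant formula then gives $\hat\Sigma-\Sigma=O(n^{-1/2})$.

Put $\hat F_j(z)=(1/2+\#\{i:Z_{ij}\le z\})/(n+1)$ and $\hat T_j=\tilde Q\circ\hat F_j$, so that $\hat\zeta_j=\hat T_j\circ\zeta_j$ almost surely. Put also $\hat F_0=F$ and $\hat T_0=\tilde Q\circ F$. Applying (A.7) and (A.8) to half-spaces pointing away from the origin,
$$|\tilde F(T_1(z))-F(z)|+|\hat F_j(z)-F(z)|\le K\omega_n(\bar G(|z|)).\tag{A.9}$$
Finally, the density of $F$ satisfies $f(z)\ge2\int_{|z|}^\infty g_2$.

**Proof of 1.** As in the previous proof, label $1,2$ a pair with nonzero correlation, and define $Z^\circ$ using the correlation in $\hat\Sigma$. By (A.6), (A.8) and Theorem 3.1, for fixed $t\ge1$ there is $c>0$ with $|T_1(z)/c-z|\le Kn^{-1/2}$ on $[-t-1,t+1]$.

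Since $f$ is bounded below on this interval, (A.9) gives, with $\eta=Kn^{-1/2}$,
$$T_1(z-\eta)\le\hat T_j(z)\le T_1(z+\eta),\qquad 0\le j\le d,\tag{A.10}$$
for $|z|\le t$. The identity $\hat T_0(1)=1$ gives $c=1+O(n^{-1/2})$, and item 1 follows.

**Proof of 2.** Bounded $t$ are covered by item 1, so let $t\ge2t_0$. Write $\Lambda=\Lambda(t)$, and let $e_n^0(t)$ be $e_n(t)$ with exponent $1/2$. If $e_n^0(t)\le1$, then
$$\omega_n(\bar G(t))\le K\bar G(t)\,e_n^0(t),$$
as one checks separately for $\bar G(t)\ge n^{-1/2}$ and $\bar G(t)<n^{-1/2}$.

By Lemma 2.1, changing $t$ by a factor $1+O(1/\Lambda)$ within $[t/2,2t]$ changes $\bar G$ by a bounded factor. Under $(L)$, powers of $\Lambda$ are absorbed by increasing $\nu$. This is done finitely often, here and in the proof of Theorem 4.1.

Let $e_n(t)\le1/K$. A rectangle outside the ellipse of radius $t$ for $Z^\circ$ lies outside the ellipse of radius $t(1-Kn^{-1/2})$ for $(Z_1,Z_2)$. Its probability is therefore at most $K\bar G(t)$. By (A.6), (A.8) and Lemma 2.1, Theorem 3.1 applies at scale $t$, with $L$ independent of $t$ and
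$$\delta=1/(10\Lambda),\qquad\lambda=t^2g_2(t),\qquad\epsilon=K\Lambda^de_n^0(t).$$
Thus $\sup_{|z|\le t}|T_1(z)/c(t)-z|\le Kte_n(t)$ for some $c(t)>0$.

Evaluating at $z=t/2$ gives $|\ln c(t)-\ln c(t/2)|\le Ke_n(t)$. Since $e_n(t/2)\le2^{-\kappa/2}e_n(t)$, these bounds sum geometrically down to a bounded scale. There $c=1+O(n^{-1/2})$ by the proof of item 1. Hence $|c(t)-1|\le Ke_n(t)$, and $\sup_{|z|\le t}|T_1(z)-z|\le Kte_n(t)$.

By Lemma 2.1, $tf(z)\ge\bar G(t)/(K\Lambda^{d+1})$ for $|z|\le t(1+1/(2\Lambda))$. So (A.9) gives (A.10) at $z=\pm t$, with $\eta=Kt\Lambda^{d+1}e_n^0(t)$. Therefore $|\hat T_j(\pm t)\mp t|\le Kte_n(t)$. Since $te_n(t)$ is increasing, item 2 follows. $\square$

### Proof of Theorem 3.4

We condition on the first half of the sample, on an event where the bounds of Theorem 3.3 hold. For any $t\ge1$,
$$|\min(\hat R,t)-\min(R,t)|\le K\big(\mathcal E_{n/2}(t)+tn^{-1/2}\big).\tag{A.11}$$
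This is immediate when all $|Z_j|\le t$. If some $|Z_j|>t$, then $R>t$ and, by monotonicity, $\hat R\ge|\hat T_j(Z_j)|\ge t-\mathcal E_{n/2}(t)$.

So for $s\in J$, $\hat G(s)$ lies between the values at $s\pm Kn^{-1/2}$ of the empirical c.d.f. of the $R_i$. This proves the first assertion. The second rests on a cancellation, which we state separately.

**Lemma A.1.** *Let $n^{-1/2}\le h\le1$. Let $\phi$ be $C^2$, supported in an interval of length at most $Kh$ within a fixed compact subset of $(0,\infty)$, and such that $|\phi^{(i)}|\le Kh^{-i}$ for $i\le2$. Then the conditional $L^2$ norm of $\mathbb E_n[\phi(\hat R)-\phi(R)]$ is at most*
$$K\big(n^{-1/2}h^{\varsigma}+(nh)^{-1}\big),\qquad\varsigma=\min\big(1,(d-1)/2\big).$$

*Proof.* By (A.11), all the terms below vanish unless $R$ lies in an interval of length $Kh$, on which $|\hat R-R|\le Kn^{-1/2}$. The variance of the average is therefore at most $K/(n^2h)$. By Taylor's formula, its mean is $\mathbb E[\phi'(R)(\hat R-R)]+O((nh)^{-1})$. With $E_j(z)=\hat T_j(z)-z$,
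$$\hat R-R=\sum_j\frac{(\Sigma^{-1}Z)_j}RE_j(Z_j)+\frac{Z^\top(\hat\Sigma^{-1}-\Sigma^{-1})Z}{2R}+O(n^{-1}).$$

Since $R$ and $U$ are independent, the second term contributes $O(n^{-1/2})\,\mathbb E[R\phi'(R)]$. This is $O(n^{-1/2}h)$ by integration by parts.

For the first term, rotational symmetry gives $\mathbb E[(\Sigma^{-1}Z)_j\mid Z_j,R]=Z_j$. The density of $(Z_j,R)$ at $(z,s)$ is $s_{d-1}s\,\Psi_s(z)$, where
$$\Psi_s(z)=g(s)(s^2-z^2)^{(d-3)/2}\mathbf 1\{|z|<s\}.$$
Take $s'$ in the support of $\phi$. Since $\int\phi'=0$, the $j$-th contribution equals
$$s_{d-1}\iint zE_j(z)\,\phi'(s)\big(\Psi_s(z)-\Psi_{s'}(z)\big)\,dz\,ds .$$

It remains to check that $\|\Psi_s-\Psi_{s'}\|_1\le K|s-s'|^\varsigma$. As $g$ is locally Lipschitz, we may ignore the factor $g(s)$. For $d\ge3$, the remaining function increases with $s$, and its integral is proportional to $s^{d-2}$. For $d=2$ and $s>s'$, both functions have integral $\pi$. Their difference is positive only on $s'<|z|<s$, where its integral is $2\arccos(s'/s)\le K\sqrt{s-s'}$. $\square$

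By the lemma, $\hat g(r)$ differs from the usual kernel estimator based on the $R_i$ by $O_{\mathbb P}((nh)^{-1/2}+n^{-1}h^{-2})$. This is $O_{\mathbb P}((nh)^{-1/2})$, because $nh^3\ge1$. The usual estimator has error $O_{\mathbb P}(h^\beta+(nh)^{-1/2})$, which completes the proof. $\square$

### Proof of Theorem 4.1

**The radial tail.** Fix $s_0>0$. Let $s\ge s_0$ satisfy $e_n(s)\le1/K$, and use (A.11) with $t=\max(1,s+s/\Lambda(s))$. It places $\hat G(s)$ between two values of the empirical c.d.f. of the $R_i$, at arguments within $Kse_n(s)$ of $s$. Apply (A.7) to the $R_i$, and use Lemma 2.1. After increasing $\nu$ under $(L)$, we get $|\hat G(s)-G(s)|\le K\bar G(s)e_n(s)$ with high probability.

Let $s^*$ satisfy $e_n(s^*)=1/K$. Beyond $s^*$, both $1-\hat G$ and $\bar G$ are at most a constant multiple of $\bar G(s^*)e_n(s^*)$, by monotonicity. The function $\sqrt p\,\ln^\nu(e/p)$ is increasing up to a constant factor. Hence, for all the above $s$,
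$$\sup_{s'\ge s}|\hat G(s')-G(s')|\le K\bar G(s)e_n(s).\tag{A.12}$$

**The numerator.** Choose $s_1\in(m,r(y_0))$, and write $r=r(y)$, $\hat r=\hat r(y)$. On $[s_1,\infty)$, the function $w_m$ is decreasing, $w_m(s)\asymp s^{-N}$, and $w_{\hat m}/w_m=1+O(n^{-1/2})$. We have
$$w_m(2r)\big(\bar G(r)-\bar G(2r)\big)\le A(r)\le w_m(r)\bar G(r),$$
which, with Lemma 2.1, proves (4.3).

All coordinates of $\zeta(x,y)$ are at most $r$ in absolute value. So Theorem 3.3 gives $|\hat r-r|+|\hat u(y)-u(y)|\le Kre_n(r)$. Since $u(y)\ge r/K$, we have $\hat u(y)>0$. By Lemma 2.1, after increasing $\nu$ under $(L)$,
$$|A(\hat r)-A(r)|\le Kw_m(r)|\bar G(\hat r)-\bar G(r)|\le KA(r)e_n(r).$$
Integration by parts and (A.12) give
$$\Big|\int_{(\hat r,\infty)}w_m\,d(\hat G-G)\Big|\le2w_m(\hat r)\sup_{s\ge\hat r}|\hat G(s)-G(s)|\le KA(r)e_n(r).$$
The numerator in Definition 4.1 is therefore $A(r)(1+O(e_n(r)))$, uniformly in the stated range.

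**The denominator.** Let $\hat A=\mathbb E_nw_{\hat m,h}(\hat R)$, and suppose first that $d\ge3$. A dyadic partition of unity in $s-\hat m$ gives
$$w_{\hat m,h}=\phi_\infty+\sum_{i\ge0:\,h_i\le1}h_i^{-1/2}\phi_i,\qquad h_i=2^ih.$$
Here $\phi_i$ satisfies the conditions of Lemma A.1 at scale $h_i$. The function $\phi_\infty$ has uniformly bounded variation and support away from $0$. Apply the lemma to each $\phi_i$, and (A.12) to $\phi_\infty$. Since $h=n^{-1/3}$,
$$\hat A-\mathbb E_nw_{\hat m,h}(R)=O_{\mathbb P}\Big(n^{-1/2}+\sum_i\big(n^{-1/2}h_i^{1/2}+n^{-1}h_i^{-3/2}\big)\Big)=O_{\mathbb P}(n^{-1/2}).\tag{A.13}$$

The function $h^{-1/2}\psi(s/h)-s^{-1/2}$ vanishes for $s\ge h$. On $(0,h)$ it has integral zero and $L^1$ norm at most $4\sqrt h$. As $g$ and $g_N$ are locally Lipschitz, the conditional mean of $w_{\hat m,h}(R)$ is
$$s_dg_N(\hat m)/2+O(h^{3/2})=A(m)+O(n^{-1/2}).$$

Next, $|\partial_mw_{m,h}(s)|\le K(h+|s-m|)^{-3/2}$. So $(w_{\hat m,h}-w_{m,h})(R)$ has conditional second moment at most $K/(nh^2)$, and its centered average is $O_{\mathbb P}(n^{-2/3})$. Altogether,
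$$\hat A=A(m)+(\mathbb E_n-\mathbb E)\,w_{m,h}(R)+O_{\mathbb P}(n^{-1/2}).$$

Direct integration gives
$$\sigma_n^2:=\operatorname{Var}w_{m,h}(R)\sim\tfrac12s_dg(m)m^{2-d}\ln(1/h)=v\,A(m)^2\ln n .$$
Also $\sup w_{m,h}=O(n^{1/6})=o(\sqrt n\,\sigma_n)$, so Lindeberg's condition holds.

Define $\xi_n\sqrt{\ln n/n}$ as the average of $A(m)/\hat A-1$ over the two splits. Then (4.2) follows from the estimate of the numerator. The two half-sample means average to the full-sample mean, so $\xi_n\to\mathcal N(0,v)$.

If $d=2$, each term $n^{-1/2}h_i^{1/2}$ in (A.13) becomes $n^{-1/2}$. The sum is then $O(\ln n/\sqrt n)$, and $\xi_n=O_{\mathbb P}(\sqrt{\ln n})$. $\square$

### Proof of Proposition 4.2

**1.** Put $\ell_n=(w_{m,h}-\mathbb Ew_{m,h}(R))/\sigma_n$ and $g_\theta=g\,(1+\theta\ell_n/\sqrt n)$. We have $\sup|\ell_n|=o(\sqrt n)$, and
$$\sup_r(1+r)|\ell_n'(r)|=O(h^{-3/2}/\sigma_n)=o(\sqrt n).$$
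Thus $g_\theta\in\mathcal G_\eta$ for fixed $\theta$ and large $n$. The log-likelihood ratio is $\theta n^{-1/2}\sum_i\ell_n(R_i)-\theta^2/2+o_{\mathbb P}(1)$. The family is therefore locally asymptotically normal with information $1$.

Since $\mathbb E[(w_m-w_{m,h})w_{m,h}(R)]=O(1)$, the quantity $A(m)$ changes by $\theta\sigma_nn^{-1/2}(1+o(1))$. The quantity $A(r(y))$ changes by $O(n^{-1/2})$. Hence
$$S_{g_\theta}(y)/S(y)=1-\theta\sqrt{v\ln n/n}\,(1+o(1)).$$
By the local asymptotic minimax theorem (van der Vaart and Wellner, 1996, Theorem 3.11.5), the limiting minimax quadratic risk for $\theta$ in such a family is at least $1$. This gives the bound $v$.

**2.** Let $r_n=r(y_n)$ and $\varepsilon_n=(n\bar G(r_n))^{-1/2}$. Let $\phi_n$ be $0$ below $r_n(1-1/(2\Lambda(r_n)))$, equal to $1$ above $r_n$, and linear in between. Take $\check g$ proportional to $g\,(1+\varepsilon_n\phi_n)$. Since $\varepsilon_n\Lambda(r_n)\to0$, we have $\check g\in\mathcal G_\eta$ for large $n$.

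The chi-square divergence for one observation is at most $K\varepsilon_n^2\bar G(r_n)=K/n$. That of the samples is therefore bounded, and no test separates $g$ from $\check g$ with vanishing errors. By (4.1), $S_{\check g}(y_n)/S(y_n)=1+\varepsilon_n(1+o(1))$. An estimator with relative error below $\varepsilon_n/4$ under both laws, with probability tending to one along a subsequence, would provide such a test. $\square$

### Proof of Corollaries 4.3 and 5.1

Let $y^\pm$ be the conditional quantiles with $S(y^\pm)=(1-\alpha_n)(1\mp M\tau_n)$. Both factors in (4.3) decrease with $y$, so $\bar G(r(y^\pm))\ge\bar G(r(q_{\alpha_n}))/K$ for large $n$.

By Theorem 4.1, if $M$ is large, then $\hat S(y^+)\le1-\alpha_n<\hat S(y^-)$ with probability close to one. Since $\hat S$ is nonincreasing, $y^-\le\hat q_{\alpha_n}\le y^+$. This proves the expansion in Corollary 4.3.

By (4.3), $\bar G(r(q_\alpha))\ge(1-\alpha)/K$. In the regularly varying case, $\bar G(r(q_\alpha))=(1-\alpha)^{1/(1+\gamma N)+o(1)}$. These two facts give the sufficient conditions for $\tau_n\to0$.

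If $S$ is regularly varying, then $y^\pm/q_{\alpha_n}\to1$, so $\hat q_{\alpha_n}/q_{\alpha_n}\to1$ in probability. The same holds at level $(1+\alpha_n)/2$, and hence $\hat\gamma_*\to\gamma_*$ in probability. Corollary 5.1 follows from the continuity of $f_L$ and $f_H$. $\square$

## References

Abdous, B., Fougères, A.-L., Ghoudi, K. and Soulier, P. (2008). Estimation of bivariate excess probabilities for elliptical models. *Bernoulli* 14.

Bousquet, O. (2002). A Bennett concentration inequality and its application to suprema of empirical processes. *C. R. Math. Acad. Sci. Paris* 334.

Daouia, A., Gardes, L., Girard, S. and Lekina, A. (2011). Kernel estimators of extreme level curves. *TEST* 20.

Daouia, A., Girard, S. and Stupfler, G. (2019). Extreme M-quantiles as risk measures: from $L^1$ to $L^p$ optimization. *Bernoulli* 25.

Derumigny, A. and Fermanian, J.-D. (2022). Identifiability and estimation of meta-elliptical copula generators. *J. Multivariate Anal.* 190.

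Fang, H.-B., Fang, K.-T. and Kotz, S. (2002). The meta-elliptical distributions with given marginals. *J. Multivariate Anal.* 82.

Genest, C., Favre, A.-C., Béliveau, J. and Jacques, C. (2007). Metaelliptical copulas and their use in frequency analysis of multivariate hydrological data. *Water Resour. Res.* 43.

Giné, E. and Guillou, A. (2001). On consistency of kernel density estimators for randomly censored data: rates holding uniformly over adaptive intervals. *Ann. Inst. H. Poincaré Probab. Statist.* 37.

Golubev, G. K. and Levit, B. Y. (1998). Asymptotically efficient estimation in the Wicksell problem. *Ann. Statist.* 26.

Groeneboom, P. and Jongbloed, G. (1995). Isotonic estimation and rates of convergence in Wicksell's problem. *Ann. Statist.* 23.

Han, F. and Liu, H. (2017). Statistical analysis of latent generalized correlation matrix estimation in transelliptical distribution. *Bernoulli* 23.

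Horowitz, J. L. (1996). Semiparametric estimation of a regression model with an unknown transformation of the dependent variable. *Econometrica* 64.

Klüppelberg, C., Kuhn, G. and Peng, L. (2008). Semi-parametric models for the multivariate tail dependence function: the asymptotically dependent case. *Scand. J. Statist.* 35.

Liebscher, E. (2005). A semiparametric density estimator based on elliptical distributions. *J. Multivariate Anal.* 92.

Maume-Deschamps, V., Rullière, D. and Usseglio-Carleve, A. (2017). Quantile predictions for elliptical random fields. *J. Multivariate Anal.* 159.

Schick, A. (1986). On asymptotically efficient estimation in semiparametric models. *Ann. Statist.* 14.

Tang, Q. and Yang, F. (2012). On the Haezendonck-Goovaerts risk measure for extreme risks. *Insurance Math. Econom.* 50.

Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer.

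Usseglio-Carleve, A. (2018). Estimation of conditional extreme risk measures from heavy-tailed elliptical random vectors. *Electron. J. Stat.* 12. arXiv:1801.09884.

van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer.

Wegkamp, M. and Zhao, Y. (2016). Adaptive estimation of the copula correlation matrix for semiparametric elliptical copulas. *Bernoulli* 22.

Whitney, H. (1957). On functions with bounded $n$th differences. *J. Math. Pures Appl.* 36.
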